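\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Apl}{\operatorname{A}_{PL}}
\newcommand{\Apa}{\operatorname{A}_{PA}}
\newcommand{\Spa}{\operatorname{S}^{PA}}
\newcommand{\Sing}{\operatorname{S}}
\newcommand{\omin}{\Omega_{\min}}
\newcommand{\otr}{\Omega_{\mathrm{triv}}}
\newcommand{\opa}{\Omega_{PA}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Real homotopy theory of semi-algebraic sets via trivial forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
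We give a short proof of the theorem of Hardt, Lambrechts, Turchin and Voli\'c that the algebra of PA forms on a compact semi-algebraic set is naturally weakly equivalent to Sullivan's algebra of real polynomial forms. The main step is to show that every PA form is globally the integral of a single minimal form over a cube. The proof also covers noncompact sets, and it shows that PA forms are closed under integration along the fiber.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sullivan \cite{Sul} describes the real homotopy type of a space $X$ by a commutative differential graded algebra (CDGA), the algebra $\Apl(X;\R)$ of polynomial forms on its singular simplices. On a smooth manifold one may use smooth forms instead. Kontsevich and Soibelman \cite[Appendix 8]{KS} proposed a substitute for smooth forms on semi-algebraic sets. They start from the \emph{minimal forms}, which are sums of expressions $f_0\,df_1\cdots df_k$ with the $f_i$ continuous and semi-algebraic. Integrating these over continuous families of chains gives the \emph{PA forms}, which are the forms used in the proof of the formality of the little cubes operad \cite{Kon,LV}.

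Hardt, Lambrechts, Turchin and Voli\'c \cite{HLTV} gave a precise definition of the algebra $\opa^*(X)$ of PA forms, and proved that it is weakly equivalent to $\Apl(X;\R)$ when $X$ is compact. Our purpose is to give a simpler proof of their theorem, with their definitions. Compactness turns out to be unnecessary, as they expected \cite[Remark 6.2]{HLTV}.

\begin{thm}\label{T:main}
PA forms define a contravariant functor $\opa^*$ from semi-algebraic sets to CDGAs. There are natural morphisms of CDGAs
\[
\opa^*(X)\longrightarrow \Apa(\Spa X)\longleftarrow \Apl(X;\R)
\]
which are quasi-isomorphisms for every semi-algebraic set $X$.
\end{thm}

The middle term consists of the compatible families of PA forms on the semi-algebraic singular simplices of $X$.

Much of the difficulty of this theorem comes from the fact that a family of chains is parametrized by different manifolds over different strata of $X$. It is therefore unclear whether the usual homotopy operator preserves PA forms. The problem does not arise for integrals over a constant family, which Campos and Willwacher \cite[Appendix C]{CW} call \emph{trivial forms}. Our main observation is that there are no other PA forms.

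\begin{thm}\label{T:cube}
Every PA form on a semi-algebraic set $X$ is the integral over $[0,1]^l$ of a minimal form on $X\times[0,1]^l$, for some $l$.
\end{thm}

Indeed, trivial forms extend from closed subsets by Tietze's theorem, and a neighborhood retraction then shows that they can be glued along closed subsets. Once this is known, Theorem~\ref{T:main} follows from the standard comparison of simplicial algebras.

No result of \cite{HLTV} is assumed in the proof. In particular, we prove the Stokes formula and the existence of the product, both by elementary arguments. Apart from Lebesgue integration and basic algebraic topology, we use only the textbook facts listed in Section~\ref{S:back}.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{S:back} recalls what we need about semi-algebraic sets and simplicial algebras.
\item Section~\ref{S:chains} sets up semi-algebraic chains and proves the Stokes formula.
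\item Section~\ref{S:forms} constructs the algebra of trivial forms, proves the gluing property (Theorem~\ref{T:glue}), and deduces Theorem~\ref{T:cube}.
\item Section~\ref{S:equiv} proves Theorem~\ref{T:main}.
\item Section~\ref{S:cons} records two consequences, and Section~\ref{S:diff} compares the proof with earlier work and says what is borrowed from it.
\end{itemize}

\section{Background}\label{S:back}

\subsection{Review of semi-algebraic sets}

Unless stated otherwise, sets, maps and homotopies are semi-algebraic, and maps are continuous. A \emph{$k$-manifold} is a set locally semi-algebraically homeomorphic to $\R^k$ or to a half-space. A \emph{smooth} manifold is a $C^\infty$ submanifold of Euclidean space without boundary. Smooth differential forms need not be semi-algebraic. We put $I=[0,1]$.

For (S1)--(S3) see \cite[Chapters 2 and 9]{BCR}. For (S4) see \cite{DK84} or \cite[Chapter 8, \S3]{vdD}.

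\begin{itemize}
\item[(S1)] A set defined from semi-algebraic sets by a first-order formula is semi-algebraic. Taking images or closures does not raise dimension. A subset of $\R^k$ of dimension $<k$ has measure zero. In a semi-algebraic family of sets, the number of connected components, and hence of isolated points, is bounded.
\item[(S2)] If $\dim X\le k$ and $f\colon X\to\R^n$ is a map, there is a closed $\Sigma\subset X$ of dimension $<k$ such that $X\setminus\Sigma$ is a smooth $k$-manifold, possibly empty, on which $f$ is smooth. The points where $f$ has rank $<k$ have an image of dimension $<k$.
\item[(S3)] A compact set has a finite triangulation compatible with any finitely many given subsets, meaning that these are unions of open simplices.
\item[(S4)] Let $A$ be closed in an arbitrary set $X$. Then $A$ is a retract of a closed neighborhood of $A$ in $X$, and every map $A\to\R^n$ extends to $X$.
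\end{itemize}

The following well-known lemma is needed only for noncompact sets.

\begin{lemma}\label{L:core}
Every set $X$ has a compact deformation retract.
\end{lemma}

\begin{proof}
We may assume that $X$ is bounded and, after triangulating its closure, that it is a union of open simplices $\sigma$ of a finite complex. Write $x\in X$ as $\sum t_\sigma b_\sigma$ in the barycentric subdivision, where $b_\sigma$ is the barycenter of $\sigma$. The open simplex containing $x$ is the largest $\sigma$ with $t_\sigma>0$. Hence
\[
r(x)=\sum_{\sigma\subset X}t_\sigma b_\sigma\Big/\sum_{\sigma\subset X}t_\sigma
\]
is defined and lies in that same open simplex. The segments from $x$ to $r(x)$ deform $X$ onto the subcomplex of the subdivision spanned by the $b_\sigma\in X$.
\end{proof}

\subsection{Review of simplicial algebras}

A simplicial CDGA $A_\bullet$ assigns to each simplicial set $L$ the CDGA $A(L)=\hom(L,A_\bullet)$. It is \emph{extendable} if, for $n\geq1$, any elements $\beta_i\in A_{n-1}$, indexed by a subset of $\{0,\dots,n\}$ and satisfying $\partial_i\beta_j=\partial_{j-1}\beta_i$ for $i<j$, are the faces $\partial_i\beta$ of some $\beta\in A_n$. Let $(\Apl)_n$ be the algebra of real polynomial forms on $\Delta^n$. We use the following facts \cite[Lemma 10.7, Proposition 10.5, Theorem 10.9]{FHT}.

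\begin{itemize}
\item[(P1)] $(\Apl)_\bullet$ is extendable, and $H^*((\Apl)_n)=\R$ for all $n$.
\item[(P2)] If a morphism $A_\bullet\to B_\bullet$ of extendable simplicial CDGAs is a quasi-isomorphism in each simplicial degree, then $A(L)\to B(L)$ is a quasi-isomorphism for every $L$.
\item[(P3)] $H^*(\Apl(L))\cong H^*(L;\R)$, naturally in $L$.
\end{itemize}

Let $\Sing X$ be the simplicial set of all continuous singular simplices of $X$, so that $\Apl(X;\R)=\Apl(\Sing X)$. Let $\Spa X\subset\Sing X$ consist of the semi-algebraic ones. A finite simplicial complex $K$ with ordered vertices defines a simplicial set $K_\bullet$. The next lemma is also well known; compare \cite{DK82}.

\begin{lemma}\label{L:sing}
If $|K|\subset X$ is a triangulated compact deformation retract, the inclusions $K_\bullet\subset\Spa X\subset\Sing X$ induce isomorphisms on homology.
\end{lemma}

\begin{proof}
The prism operator, the barycentric subdivision operator, and the chain homotopy from the latter to the identity are built by precomposing with affine maps. They therefore preserve semi-algebraic singular chains. This gives homotopy invariance and the Mayer--Vietoris sequence of two open sets for $\Spa$, compatibly with those for $\Sing$ \cite[Theorem 2.10, Proposition 2.21]{Hat}. In particular we may assume $X=|K|$.

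The inclusion $\Spa Y\subset\Sing Y$ is a homology isomorphism if $Y$ is empty or contractible. By the five lemma and induction on the size of the cover, the same holds if $Y$ has a finite open cover all of whose nonempty intersections are contractible. The open stars of the vertices are such a cover of $|K|$. Finally, $K_\bullet\subset\Sing|K|$ is a homology isomorphism \cite[Theorem 2.27]{Hat}.
\end{proof}

\section{Semi-algebraic chains}\label{S:chains}

Let $M$ be a compact oriented $k$-manifold, $f\colon M\to\R^n$ a map, and $\omega=\sum_{|J|=k}a_J\,dx_J$ a smooth form on $\R^n$. By (S2), the form $f^*\omega$ is defined outside a set of dimension $<k$, which we ignore when integrating. Put $f_J=(f_j)_{j\in J}\colon M\to\R^k$, and let $N$ bound the number of isolated points in the fibers of all the $f_J$. A point where $f_J$ has rank $k$ is isolated in its fiber. So the change of variables formula gives, for $E\subset M$,
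\begin{equation}\label{E:bound}
\int_E|f^*\omega|\ \le\ N\sum_J\ \sup_{f(M)}|a_J|\cdot\operatorname{vol}_k\bigl(f_J(E)\bigr).
\end{equation}
Thus $\int_Mf^*\omega$ converges absolutely. It is invariant under orientation-preserving homeomorphisms of the domain, since by (S2) these are diffeomorphisms outside sets of dimension $<k$.

\begin{definition}
Write $f_*\bb M$ for the functional $\omega\mapsto\int_Mf^*\omega$, or just $\bb M$ if $f$ is an inclusion. Its \emph{support} is the smallest closed subset of $\R^n$ outside which it vanishes. For $X\subset\R^n$, the group $C_k(X)$ of \emph{$k$-chains} consists of all such functionals with support in $X$.
\end{definition}

Sums and negatives are represented by disjoint unions and opposite orientations. A map $s\colon I^k\to X$ is called a \emph{cube}, and we put $\bb s=s_*\bb{I^k}$.

\begin{lemma}\label{L:mult}
The set $f(M)$ has a triangulation, compatible with any finitely many given subsets, with the following property. Each open $k$-simplex $\sigma$ is smooth, and $f^{-1}(\sigma)$ is a finite disjoint union of smooth open \emph{sheets}, each mapped diffeomorphically onto $\sigma$. Orient $\sigma$ and let $m_\sigma$ be the number of sheets counted with signs. Then for every map $g\colon f(M)\to\R^p$,
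\begin{equation}\label{E:mult}
(gf)_*\bb M=\sum_\sigma m_\sigma\,g_*\bb{\overline\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
By (S2) there is a closed $\Sigma\subset f(M)$ of dimension $<k$ over whose complement $f$ is a proper local diffeomorphism of smooth $k$-manifolds, hence a finite covering. Make the triangulation compatible with $\Sigma$. An open $k$-simplex is then open in $f(M)$, disjoint from $\Sigma$ and simply connected, so the covering is trivial over it. The complement of all the sheets is mapped by $gf$ to a set of dimension $<k$, so $(gf)^*\omega$ vanishes almost everywhere on it. Changing variables on each sheet gives \eqref{E:mult}.
\end{proof}

\begin{cor}\label{C:chains}
Let $\{A_i\}$ be a finite closed cover of $X$.
\begin{enumerate}
\item $C_k(X)$ is generated by cubes, each with image in some $A_i$.
\item Homomorphisms from the groups $C_k(A_i)$ to an abelian group which agree on the $C_k(A_i\cap A_j)$ extend uniquely to $C_k(X)$.
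\item A map $g\colon X\to Y$ induces a homomorphism $g_*\colon C_k(X)\to C_k(Y)$ with $g_*(f_*\bb M)=(gf)_*\bb M$ for all $f\colon M\to X$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{E:mult} with $g=\id$, the support of $f_*\bb M$ is the union of the $\overline\sigma$ with $m_\sigma\ne0$. Since $\overline\sigma\cong I^k$, a triangulation compatible with the $A_i$ gives (1).

For a cover by two sets, (2) follows from (1) and the equality $C_k(A_1)\cap C_k(A_2)=C_k(A_1\cap A_2)$. The general case follows by induction.

If $f_*\bb M=0$, then all $m_\sigma$ vanish, and so $(gf)_*\bb M=0$. Applying this to the difference of two representatives gives (3).
\end{proof}

The boundary of a chain is the functional $(\partial\gamma)(\omega)=\gamma(d\omega)$.

\begin{thm}[Stokes formula]\label{T:stokes}
For $k\ge1$, a map $f\colon I^k\to\R^n$, and a smooth $(k-1)$-form $\omega$ on $\R^n$,
\[
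\int_{I^k}f^*d\omega=\int_{\partial I^k}f^*\omega.
\]
\end{thm}

\begin{proof}
For Lipschitz $f$ this is classical, and can be seen as follows. Compose $f$ with the nearest-point projection $\R^k\to I^k$ and replace $I^k$ by $[-1,2]^k$. Neither side changes. The new map is independent of the normal coordinate near each facet. Hence the derivatives of its mollifications converge boundedly almost everywhere, both on the cube and on its facets, and the smooth formula passes to the limit.

In general we approximate $f$ by Lipschitz maps taken from one semi-algebraic family. Let $P$ range over $I^k$ and its facets. Choose a closed $\Sigma_P\subset P$ of smaller dimension, containing $\partial P$, outside which $f|_P$ is smooth. For small $\epsilon>0$ let $P_\epsilon$ be the complement in $P$ of the open $\epsilon$-neighborhood of $\Sigma_P$. The $P_\epsilon$ are disjoint and compact. So $f$ is locally Lipschitz, hence Lipschitz, on their union $D_\epsilon$. Define a Lipschitz map $f^{\epsilon,L}$ with coordinates
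\[
f_j^{\epsilon,L}(x)=\max\Bigl\{\min_{y\in I^k}\bigl(f_j(y)+L|x-y|\bigr),\ \max_{y\in D_\epsilon}\bigl(f_j(y)-L|x-y|\bigr)\Bigr\}.
\]
The first entry is at most $f_j(x)$, and tends to it uniformly as $L\to\infty$. The second is at most $f_j(x)+o(1)$ uniformly, and equals $f_j(x)$ on $D_\epsilon$ for large $L$. We can therefore choose $L=L(\epsilon)$ so that $f^\epsilon=f^{\epsilon,L}$ equals $f$ on $D_\epsilon$ and is within $\epsilon$ of $f$ everywhere.

The family $f^{\epsilon,L}$ is semi-algebraic in $(x,\epsilon,L)$. By (S1), a single $N$ works in \eqref{E:bound} for $f|_P$ and all the $f^\epsilon|_P$. For $|J|=\dim P$, the images of $P\setminus P_\epsilon$ under $f_J$ and $f^\epsilon_J$ lie within distance $o(1)$ of the compact null set $f_J(\Sigma_P)$, so their volumes tend to zero with $\epsilon$. On $P_\epsilon$ the derivatives of $f|_P$ and $f^\epsilon|_P$ agree almost everywhere. Thus \eqref{E:bound} gives $\int_P(f^\epsilon)^*\eta\to\int_Pf^*\eta$ for every smooth form $\eta$ of degree $\dim P$. The formula for $f$ follows from that for $f^\epsilon$.
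\end{proof}

So the boundary of a cube is the signed sum of its facets. Since cubes generate, $C_*(X)$ is a chain complex and each $g_*$ is a chain map.

We also have the cross product $f_*\bb M\times g_*\bb{M'}=(f\times g)_*\bb{M\times M'}$. It depends only on the two chains, because by Fubini's theorem its value on a form is obtained by applying them one after the other. Checking on cubes, it is natural and associative, and
\begin{equation}\label{E:cross}
\partial(\gamma\times c)=\partial\gamma\times c+(-1)^{\deg\gamma}\,\gamma\times\partial c.
\end{equation}

\section{PA forms}\label{S:forms}

\subsection{Minimal and trivial forms}

Let $C^k(X)=\hom(C_k(X),\R)$, with coboundary $\delta$ adjoint to $\partial$. By Corollary~\ref{C:chains}, a cochain is determined by its values on cubes, and also by its restrictions to a finite closed cover.

For $\lambda\in C^{k+l}(X\times Z)$ and $c\in C_l(Z)$, the \emph{slant product} $\lambda/c\in C^k(X)$, or integral of $\lambda$ over $c$, is given by $\langle\lambda/c,\gamma\rangle=\langle\lambda,\gamma\times c\rangle$. It is zero if $k<0$. The properties of the cross product give
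\begin{gather}
\delta(\lambda/c)=\delta\lambda/c+(-1)^k\,\lambda/\partial c,\label{E:dslant}\\
g^*(\lambda/c)=\bigl((g\times\id)^*\lambda\bigr)/c,\quad
\lambda/h_*c=\bigl((\id\times h)^*\lambda\bigr)/c,\quad
(\lambda/e)/c=\lambda/(c\times e).\label{E:slant}
\end{gather}

\begin{definition}
A \emph{minimal form} on $X$ is a cochain $f^\sharp\omega\colon\gamma\mapsto(f_*\gamma)(\omega)$, where $f\colon X\to\R^n$ is a map and $\omega$ is a polynomial form on $\R^n$. A \emph{trivial form} on $X$ is a cochain $\mu/c$, where $c$ is a chain in some set $Z$ and $\mu$ is a minimal form on $X\times Z$. We denote the sets of such forms by $\omin^*(X)\subset\otr^*(X)$.
\end{definition}

Finitely many minimal forms can be written with the same $f$, by juxtaposing the maps. So $\omin^*(X)$ is the span of the cochains $f_0\,df_1\cdots df_k$, as in \cite{KS,HLTV}. We have $g^*f^\sharp\omega=(fg)^\sharp\omega$, and $\delta f^\sharp\omega=f^\sharp d\omega$ since $f_*$ is a chain map. Given presentations $\mu=f^\sharp\omega$ and $\nu=f^\sharp\eta$, we write $\mu\wedge\nu$ for $f^\sharp(\omega\wedge\eta)$. Independence of the presentations will follow from Proposition~\ref{P:product}.

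\begin{lemma}\label{L:triv}
\leavevmode
\begin{enumerate}
\item Every trivial form can be written as $\mu/\bb{I^l}$, with $\mu$ minimal on $X\times I^l$, for all large $l$.
\item Trivial forms make up a subcomplex of $C^*$, stable under pullbacks and slant products.
\item If $A$ is closed in $X$, the restriction $\otr^*(X)\to\otr^*(A)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c=\sum n_i\bb{s_i}$, then $\mu/c=\bigl(\sum n_i(\id\times s_i)^*\mu\bigr)/\bb{I^l}$. Moreover $\mu/\bb{I^l}=(\mu\wedge dt_{l+1})/\bb{I^{l+1}}$ by Fubini's theorem. This proves (1), which shows that $\otr^k(X)$ is a vector space. The rest of (2) follows from \eqref{E:dslant} and \eqref{E:slant}. To extend $f^\sharp\omega/\bb{I^l}$ from $A$ to $X$, extend $f$ from $A\times I^l$ to $X\times I^l$ by (S4).
\end{proof}

\subsection{The product}

We multiply trivial forms by representing them, on each cube, by differential forms with integrable coefficients.

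Let $\alpha=f^\sharp\omega/\bb{I^l}$ have degree $k$, and let $s\colon I^n\to X$ be a cube of any dimension. In coordinates $(x,y)\in I^n\times I^l$, with $dy=dy_1\cdots dy_l$, write
\[
\theta=\bigl(f\circ(s\times\id)\bigr)^*\omega
=\sum_{|J|=k}a_J(x,y)\,dx_J\wedge dy+(\text{terms lacking some }dy_i).
\]
Let $J^c$ be the complement of $J$. The top-degree form $dx_{J^c}\wedge\theta=\pm a_J\,dx\wedge dy$ is the pullback of a polynomial form by $(x,y)\mapsto(x,f(s(x),y))$. So $a_J$ is integrable by \eqref{E:bound}, and we may set
\[
\alpha_s=\sum_{|J|=k}G_J\,dx_J,\qquad G_J(x)=\int_{I^l}a_J(x,y)\,dy,\qquad G_J\in L^1(I^n).
\]

\begin{lemma}\label{L:density}
The form $\alpha_s$ depends only on $s$ and on the cochain $\alpha$, and is linear in $\alpha$. Conversely, the forms $\alpha_s$ determine $\alpha$. Also $(g^*\alpha)_s=\alpha_{gs}$.
\end{lemma}

\begin{proof}
Let $B=B'\times B''\subset I^J\times I^{J^c}$ be a box, with $B'$ oriented by $dx_J$. For almost every $z\in B''$, the map $f\circ(s\times\id)$ is smooth at almost every point of $B'\times\{z\}\times I^l$. The restriction of $\theta$ to this slice is $a_J\,dx_J\wedge dy$. Hence Fubini's theorem gives
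\[
\int_BG_J=\int_{B''}\bigl\langle\alpha,\ s_*\bb{B'\times\{z\}}\bigr\rangle\,dz.
\]
An element of $L^1$ is determined by its integrals over boxes, which proves the first claim. The second holds because $\langle\alpha,\bb s\rangle=\int_{I^k}\alpha_s$ when $n=k$. The third is immediate from the construction.
\end{proof}

\begin{prop}\label{P:product}
There is a unique product on $\otr^*(X)$ with $(\alpha\beta)_s=\alpha_s\wedge\beta_s$ for all cubes $s$. It makes $\otr^*$ a contravariant functor to CDGAs.
\end{prop}

\begin{proof}
Let $\alpha=\mu/c$ and $\beta=\nu/e$ have degrees $k$ and $m$, with $c\in C_l(Z)$ and $e\in C_j(Z')$. Pull back presentations of $\mu$ and $\nu$ to $X\times Z\times Z'$ and put
\begin{equation}\label{E:product}
\alpha\beta=(-1)^{lm}\,(\mu\wedge\nu)/(c\times e).
\end{equation}
To compute $(\alpha\beta)_s$ we may assume, by linearity and \eqref{E:slant}, that $c=\bb{I^l}$ and $e=\bb{I^j}$. The terms containing all the fiber differentials are then
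\[
(-1)^{lm}\,a_J(x,y)\,dx_J\,dy\wedge b_{J'}(x,z)\,dx_{J'}\,dz
=a_J(x,y)\,b_{J'}(x,z)\,dx_J\,dx_{J'}\,dy\,dz.
\]
Integrating in $y$ and $z$ gives $\alpha_s\wedge\beta_s$ almost everywhere. By Lemma~\ref{L:density}, the product is therefore independent of all choices. By the same lemma it is natural, bilinear, unital, associative and graded commutative. Finally, \eqref{E:dslant}, \eqref{E:cross} and \eqref{E:product} give
\begin{align*}
\delta(\alpha\beta)
&=(-1)^{lm}\bigl(\delta\mu\wedge\nu+(-1)^{k+l}\mu\wedge\delta\nu\bigr)/(c\times e)\\
&\qquad+(-1)^{lm+k+m}(\mu\wedge\nu)/\bigl(\partial c\times e+(-1)^lc\times\partial e\bigr)\\
&=\bigl(\delta\mu/c+(-1)^k\mu/\partial c\bigr)\,\beta
+(-1)^k\alpha\,\bigl(\delta\nu/e+(-1)^m\nu/\partial e\bigr)\\
&=(\delta\alpha)\,\beta+(-1)^k\alpha\,\delta\beta.\qedhere
\end{align*}
\end{proof}

\subsection{Gluing along closed subsets}

This is the main step of the proof.

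\begin{thm}\label{T:glue}
Let $\{A_i\}$ be a finite closed cover of $X$. A cochain $\alpha$ on $X$ whose restriction to each $A_i$ is a trivial form is itself a trivial form.
\end{thm}

\begin{proof}
By induction we may assume that the cover consists of two sets $A$ and $B$. By Lemma~\ref{L:triv}(3), $\alpha|_B$ extends to a trivial form on $X$. After subtracting this extension we may assume $\alpha|_B=0$.

By (S4) there are a closed neighborhood $V$ of $A\cap B$ in $B$ and a retraction $V\to A\cap B$. Together with $\id_A$, it defines a retraction $r\colon A\cup V\to A$. Then
\[
\alpha|_{A\cup V}=r^*(\alpha|_A),
\]
since the two sides agree on $A$ and both vanish on $V$. The right side is a trivial form, so it extends to a trivial form $\beta$ on $X$.

The closure $D$ of $B\setminus V$ in $X$ lies in $B$ and misses $A$. By (S4) there is a function $\phi\colon X\to\R$ equal to $1$ on $A$ and to $0$ on $D$. The trivial form $\phi\beta$ equals $\alpha$ on $A$ and vanishes on $V$ and on $D$. These three closed sets cover $X$, so $\alpha=\phi\beta$.
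\end{proof}

\subsection{Strongly continuous chains and PA forms}

We now recall the definitions of \cite[\S\S5.3--5.4]{HLTV}.

\begin{definition}
Let $p\colon Y\to X$ be a map. A \emph{strongly continuous $l$-chain} along $p$ is a family $\Phi(x)\in C_l(Y)$, $x\in X$, for which there exist a finite stratification of $X$, whose strata have closures $A_i$ in $X$, compact oriented $l$-manifolds $F_i$, and maps $g_i\colon A_i\times F_i\to Y$, such that $pg_i=\pr_1$ and
\[
\Phi(x)=g_i(x,-)_*\bb{F_i}\qquad\text{for all }x\in A_i.
\]
\end{definition}

All that matters here about stratifications is that they exist and that the $A_i$ form a finite closed cover.

\begin{lemma}\label{L:ltimes}
There is a homomorphism $C_k(X)\to C_{k+l}(Y)$, $\gamma\mapsto\gamma\ltimes\Phi$, depending only on $\Phi$, such that $\gamma\ltimes\Phi=g_{i*}(\gamma\times\bb{F_i})$ for $\gamma\in C_k(A_i)$.
\end{lemma}

\begin{proof}
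By Corollary~\ref{C:chains}, it suffices to show that two such formulas, possibly from different presentations of $\Phi$, agree on any cube to which both apply. Taking $F=F_i\amalg-F_j$ reduces this to the following claim: if $h\colon I^k\times F\to Y$ satisfies $h(u,-)_*\bb F=0$ for all $u$, then $h_*\bb{I^k\times F}=0$.

Apply Lemma~\ref{L:mult} to $H(u,y)=(u,h(u,y))$. We may arrange that the sheets lie in the product of $(0,1)^k$ with the smooth part of $F$. Since $h=\pr_2H$, it is enough to show that each $m_\sigma$ is zero.

The diffeomorphisms from the sheets to $\sigma$ commute with projection to $I^k$. So $\sigma\to I^k$ is a submersion. Take a nonempty fiber $\sigma_u$, with the induced orientation. Each sheet restricts over $u$ to a sheet of $H(u,-)$ over $\sigma_u$ with the same sign. Hence the chain $H(u,-)_*\bb F$, which is zero, agrees near any point of $\sigma_u$ with $m_\sigma$ times integration over $\sigma_u$. Thus $m_\sigma=0$.
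\end{proof}

\begin{definition}
For $\lambda\in C^{k+l}(Y)$, define $\fint_\Phi\lambda\in C^k(X)$ by $\langle\fint_\Phi\lambda,\gamma\rangle=\langle\lambda,\gamma\ltimes\Phi\rangle$. The set $\opa^k(X)$ of \emph{PA forms} consists of the cochains $\fint_\Phi\mu$ with $\mu$ minimal, for all $p$ and $\Phi$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{T:cube}]
By definition,
\begin{equation}\label{E:local}
\Bigl(\fint_\Phi\lambda\Bigr)\Big|_{A_i}=(g_i^*\lambda)/\bb{F_i}.
\end{equation}
So a PA form is trivial on each $A_i$, and hence on $X$ by Theorem~\ref{T:glue}. Now apply Lemma~\ref{L:triv}(1).
\end{proof}

Conversely, $\mu/\bb{I^l}=\fint_\Phi\mu$ for the constant family $\Phi(x)=\bb{\{x\}\times I^l}$. We conclude the following.

\begin{cor}\label{C:equal}
$\opa^*=\otr^*$. In particular, $\opa^*$ is a contravariant functor to CDGAs.
\end{cor}

\begin{rem}
This is the algebra structure of \cite[\S5.4]{HLTV}. There the product of $\alpha=\fint_\Phi\mu$ and $\beta=\fint_{\Phi'}\nu$ is the restriction to the diagonal of $\alpha\times\beta=\pm\fint_{\Phi\times\Phi'}\pr_1^*\mu\wedge\pr_2^*\nu$, normalized by $\langle\alpha\times\beta,\gamma\times\gamma'\rangle=\langle\alpha,\gamma\rangle\langle\beta,\gamma'\rangle$. The sign that achieves this is $(-1)^{l\deg\beta}$. On each $A_i\cap A'_j$, that product is exactly \eqref{E:product} applied to the presentations \eqref{E:local}.
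\end{rem}

\section{The equivalence with polynomial forms}\label{S:equiv}

\subsection{Poincar\'e lemma}

\begin{lemma}\label{L:poincare}
Homotopic maps induce the same map on the cohomology of $\opa^*$. In particular, $H^*(\opa^*(\Delta^n))=\R$.
\end{lemma}

\begin{proof}
Let $h\colon X\times I\to Y$ be a homotopy and let $\alpha\in\opa^k(Y)$ be a cocycle. Then $h^*\alpha/\bb I$ is a PA form by Lemma~\ref{L:triv}(2) and Corollary~\ref{C:equal}. By \eqref{E:dslant}, its coboundary is $(-1)^{k-1}(h_1^*\alpha-h_0^*\alpha)$. The second claim follows since $\opa^*$ of a point is $\R$.
\end{proof}

\subsection{Sheaf property and extendability}

Consider the simplicial CDGA $(\Apa)_\bullet=\opa^*(\Delta^\bullet)$.

\begin{lemma}\label{L:ext}
For a finite ordered simplicial complex $K$, restriction to the simplices is an isomorphism $\opa^*(|K|)\cong\Apa(K_\bullet)$. Moreover, $(\Apa)_\bullet$ is extendable.
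\end{lemma}

\begin{proof}
An element of $\Apa(K_\bullet)$ is a family of PA forms on the closed simplices of $K$ that agree on intersections. It defines a unique cochain on $|K|$ by Corollary~\ref{C:chains}(2), and this cochain is a PA form by Theorem~\ref{T:glue}. In the same way, compatible forms on some facets of $\Delta^n$ define a PA form on their union. This extends to $\Delta^n$ by Lemma~\ref{L:triv}(3).
\end{proof}

\subsection{The weak equivalence}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Functoriality is Corollary~\ref{C:equal}. Polynomial forms on simplices are minimal forms, and this gives a morphism $(\Apl)_\bullet\to(\Apa)_\bullet$ of simplicial CDGAs. By (P1), (P2) and Lemmas~\ref{L:poincare} and~\ref{L:ext}, the map $\Apl(L)\to\Apa(L)$ is a quasi-isomorphism for every $L$. By (P3), both functors therefore take homology isomorphisms to quasi-isomorphisms.

The right arrow of the theorem is the natural composite
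\[
\Apl(\Sing X)\longrightarrow\Apl(\Spa X)\longrightarrow\Apa(\Spa X).
\]
Choose a triangulated compact deformation retract $|K|\subset X$ by Lemma~\ref{L:core}; if $X$ is compact, take $|K|=X$. Lemma~\ref{L:sing} shows that this composite is a quasi-isomorphism.

The left arrow is the natural morphism $\rho$ sending $\alpha$ to the family $(\sigma^*\alpha)_{\sigma\in\Spa X}$. Consider
\[
\opa^*(X)\xrightarrow{\ \rho\ }\Apa(\Spa X)\longrightarrow\Apa(K_\bullet)\cong\opa^*(|K|).
\]
The second arrow is a quasi-isomorphism by Lemma~\ref{L:sing}. The composite is restriction to $|K|$, which is a quasi-isomorphism by Lemma~\ref{L:poincare}. Hence so is $\rho$.
\end{proof}

\begin{rem}
One may also define $\Apl(X;\R)$ as $\Apl(X;\mathbb Q)\otimes\R$. This algebra maps naturally to $\Apl(\Sing X)$, and the map is a quasi-isomorphism because $X$ has finite Betti numbers. So the equivalence holds with either convention.
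\end{rem}

\section{Monoidal equivalence and integration along the fiber}\label{S:cons}

For each of the three functors in Theorem~\ref{T:main}, the K\"unneth map is $\alpha\otimes\beta\mapsto\pr_1^*\alpha\cdot\pr_2^*\beta$. Natural morphisms of CDGAs commute with it. So the equivalence is symmetric monoidal, as the applications to operads require.

The following answers the question raised in \cite[\S9.4]{HLTV}.

\begin{cor}
If $\Phi$ is a strongly continuous $l$-chain along $Y\to X$, then $\fint_\Phi$ maps $\opa^{k+l}(Y)$ into $\opa^k(X)$.
\end{cor}

\begin{proof}
If $\lambda$ is a trivial form, then so is the right side of \eqref{E:local}, by Lemma~\ref{L:triv}(2). Apply Theorem~\ref{T:glue} and Corollary~\ref{C:equal}.
\end{proof}

In particular, integration along the fiber of an oriented semi-algebraic bundle, defined on minimal forms in \cite[\S8]{HLTV}, extends to all PA forms. This had been asserted in \cite{KS}.

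\section{Differences between this paper and earlier work}\label{S:diff}

\subsection{The original proof}

The definitions and the zigzag are those of \cite{HLTV}, whose comparison follows the pattern of \cite[\S11]{FHT}. The counting of sheets in Lemmas~\ref{L:mult} and~\ref{L:ltimes}, and the passage to a large cube in Lemma~\ref{L:triv}(1), are also adapted from that paper. Four parts of its proof have been replaced.

\begin{itemize}
\item The Poincar\'e lemma was proved there one simplicial collapse at a time, using the semi-algebraic Hauptvermutung \cite{SY}. Here the usual homotopy operator suffices.
\item The product was shown to be well defined using the theorem of Comte, Lion and Rolin on parametrized volumes \cite{CLR}, subanalytic stratifications, and a notion of convergence of chains. These served to represent a form by generically smooth coefficients and to recover it from them. Lemma~\ref{L:density} needs only integrable coefficients, and it needs no limiting argument because it uses all cubes.
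\item The Mayer--Vietoris sequence for forms, the separate proof of extendability, and the induction over derived neighborhoods are replaced by Theorem~\ref{T:glue}.
\item The Stokes formula was deduced from the support and constancy theorems for flat chains. Here it follows from the estimate \eqref{E:bound}.
\end{itemize}

An example in \cite[\S9.3]{HLTV} shows that the family of chains suggested by the homotopy operator need not be strongly continuous. This does not conflict with Lemma~\ref{L:poincare}, where the presentation of the form is changed first. A comment in the arXiv source of that paper already observes that the family in the example can be trivialized globally in a larger space.

\subsection{Trivial forms}

The closest precursor of our argument is \cite[Appendix C]{CW}. Working within the theory of \cite{HLTV}, Campos and Willwacher introduce trivial forms on semi-algebraic manifolds as a subalgebra on which integration along the fiber is available. They prove the Poincar\'e lemma for it and show that its inclusion in $\opa^*$ is a quasi-isomorphism. What we add is Theorem~\ref{T:glue}, and with it the equality $\otr^*=\opa^*$. We know of no earlier statement of either.

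\subsection{The Stokes formula}

Theorem~\ref{T:stokes} is a known result. Ohmoto and Shiota \cite{OS} proposed $C^1$ triangulations as a way to remove geometric measure theory from the foundations of \cite{HLTV}, and Huber \cite{Hub} derives the Stokes formula for definable simplices from such triangulations. Our proof does not need them. The Lipschitz approximations in it come from the classical formulas of McShane \cite{McS}.

\subsection{PA spaces}

Hosseini and Murata \cite{HM} develop the outline of \cite{KS} with sheaves on locally compact PA spaces. They use chain-wise integrable forms, and they prove a Poincar\'e lemma in their framework that covers noncompact spaces. Our results concern the complex of \cite{HLTV}, defined by finitely many global data on an arbitrary semi-algebraic set. We make no claim about general PA spaces or about the weakly continuous families discussed in \cite[\S9.2]{HLTV}.

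\end{document}
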